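\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof that Lopsp Operations Preserve Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Goetschalckx, Coolsaet and
Van Cleemput that, for $k\in\{1,2,3\}$, a $k$-connected local
orientation-preserving symmetry preserving (lopsp) operation turns
$k$-connected plane graphs into $k$-connected plane graphs. A count of
disjoint paths replaces the analysis of how a short cycle can run through the
double chambers. We also give a short, independent proof that the result of an
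operation does not depend on the path along which its decoration is cut open.
\end{abstract}

\section{Introduction}

Many classical constructions of polyhedra, such as dual, truncation and snub,
can be described by gluing copies of one patch, taken from a periodic tiling,
into a given polyhedron. Brinkmann, Goetschalckx and Schein \cite{BGS} made
this into a general framework, and Goetschalckx, Coolsaet and Van Cleemput
\cite{GCV} developed its chiral version, the \emph{lopsp operations}. The
concluding theorem of \cite{GCV} says that an operation coming from a
$k$-connected tiling preserves $k$-connectivity of plane graphs for $k\le3$.
Its statement rests on another theorem of that paper: the result of an
operation is independent of the path used to cut out the patch.

The argument for connectivity in \cite{GCV} translates a small vertex cut into
a cycle of length 2 or 4 in the chamber system, following \cite{GCVgen}. It
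then distinguishes the ways in which this cycle can pass from one double
chamber to the next. Brinkmann and Van den Camp \cite{BV} reported problems in
\cite{GCV} and gave new proofs of both theorems. They choose a cut-path of
minimal length and use a sequence of lemmas to trace short cycles back to
adjacent copies of the patch. Their result also covers polyhedral maps of
higher genus, which we do not consider.

We also start from a short cycle, but we never follow it through the double
chambers. Instead we show that it has too few vertices to separate any two
vertices or face centres of the original graph. One of its sides therefore
contains none of them. These are the only places where the new graph differs
locally from the tiling, so that whole side can be unrolled into the tiling,
where it gives a small vertex cut. The argument works for every cut-path and
treats $k=2$ and $k=3$ together.

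The rest of this section fixes our conventions. In Section~\ref{sec:lopsp} we
recall lopsp operations and prove independence of the path. In
Section~\ref{sec:conn} we prove the connectivity theorem, without using that
independence. We take definitions from \cite{GCV,BV}, but no results. Apart
from elementary facts on plane topology, plane symmetry groups and free
groups, we only use Menger's theorem.

\subsection{Plane graphs and chamber systems}

A \emph{plane graph} is a finite connected graph with at least one edge,
embedded in the oriented sphere. Loops and parallel edges are allowed. A
\emph{tiling} is regarded as an infinite, connected, locally finite graph in
the Euclidean plane whose faces are bounded open discs.

The \emph{chamber system} $C_G$ of a plane graph or tiling $G$ is its
barycentric subdivision. The vertices, edge midpoints and face centres of $G$
are its vertices of \emph{type} 0, 1 and 2. Its triangles are called
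\emph{chambers}, and a side of a chamber has the type of the opposite vertex.
The degree in $C_G$ of a vertex of type 0 or 2 is twice the degree or size of
the corresponding vertex or face. The two chambers on an edge of type 0 form a
\emph{double chamber}.

\begin{definition}\label{def:conn}
For $k\in\{1,2,3\}$, a plane graph or tiling is \emph{$k$-connected} if
\begin{enumerate}
\item[(a)] it cannot be disconnected by deleting fewer than $k$ vertices, and
\item[(b)] all vertex degrees and all face sizes are at least $k$.
\end{enumerate}
\end{definition}

These are the usual notions. A plane graph is 3-connected in this sense if and
only if it is a simple 3-connected graph. It is 2-connected if and only if it
has at least two edges, no loop and no cut vertex. One direction is immediate,
and the other follows from the first statement of the next lemma. The lemma is
well known, and we include a proof for completeness.

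\begin{lemma}\label{lem:faces}
Let $G$ be a $k$-connected plane graph with $k\in\{2,3\}$. Then $G$ has no
cycle of length less than $k$, and the boundary walk of every face is a cycle.
If $k=3$, two distinct faces have at most two vertices in common.
\end{lemma}

\begin{proof}
By (a), a cycle of length less than $k$ has a side without vertices. An
innermost such side is a face, contradicting (b).

If a face visits a vertex twice, a closed curve through the face and that
vertex has edges, and hence vertices, on both sides. This contradicts (a). As
there are no vertices of degree 1, every boundary walk is a cycle.

Let $k=3$, and suppose that two faces share three vertices. Joining both
centres to these vertices divides the sphere into three regions, and the
boundary of each region meets $G$ in just two of the three. A fourth vertex of
$G$ lies in one of the regions, so two of the three vertices separate it from
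the remaining one. This contradicts (a).
\end{proof}

\section{Lopsp operations}\label{sec:lopsp}

\begin{definition}[\cite{GCV}]
A \emph{lopsp operation} is a triple $O=(T,v_0,v_2)$, where $T$ is a tiling
that is invariant under a rotation of order 3 about $v_0$ and a rotation of
order 6 about $v_2\ne v_0$. It is \emph{$k$-connected} if $T$ is.
\end{definition}

The two rotations generate a wallpaper group $\Gamma$ of type $p6$. It has
three orbits of rotation centres, of orders 3, 2 and 6, represented by $v_0$,
a point $v_1$, and $v_2$. The quotient $\mathbb R^2/\Gamma$ is a sphere.

Draw $C_T$ so that it is invariant under $\Gamma$. An element of $\Gamma$ that
maps a chamber or an edge of $C_T$ to itself fixes two vertices, because it
preserves types, and so it is the identity. Hence all rotation centres are
vertices of $C_T$, and $D=C_T/\Gamma$ is a triangulation of the sphere in
which each triangle has one vertex of each type. It may have parallel edges,
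but it has no loops, and all its degrees are at least 2. Together with its
three special vertices, again written $v_0,v_1,v_2$, it is the \emph{double
chamber decoration} of $O$.

\begin{lemma}\label{lem:fan}
Let $x$ be a vertex of $D$ and $Y$ a set of at least two other vertices. There
are two paths from $x$ to $Y$ that have only $x$ in common and meet $Y$ only
in their last vertices.
\end{lemma}

\begin{proof}
By the fan version of Menger's theorem \cite[Section~3.3]{Diestel}, this holds
in every connected graph without a cut vertex. The neighbours of any vertex
$y$ of $D$, taken in cyclic order, form a closed walk that avoids $y$. So $y$
is not a cut vertex.
\end{proof}

In particular there is a \emph{cut-path} $P=P_1\cup P_2$, where $P_i$ is a
path from $v_i$ to $v_0$ and the two paths share only $v_0$. Cutting $D$ open
along $P$ gives a disc, the \emph{patch}, whose four corners are $v_1$, $v_2$
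and two copies of $v_0$. To apply $O$ to a plane graph $G$, glue a copy of the
patch into every double chamber of $C_G$, respecting orientation and putting
the copies of $v_i$ on the corners of type $i$. This gives a triangulation
$C=C_P(G)$ of the sphere, which takes its types from $D$.

As in \cite{BV}, let $\pi\colon C\to D$ send every copy to its original. The
vertices of $C$ over $v_0$ are the vertices of $G$, and we call them
\emph{old}. The vertices over $v_2$ are the face centres of $G$, and from now
on we reserve the word \emph{centre} for them. Old vertices and centres are
called \emph{marked}. The subgraph $\pi^{-1}(P_1)$ is a subdivision of $G$, so
we can regard the edges of $G$ as paths in $C$.

Both $C_T$ and $C$ project to $D$. The degree of a vertex over $x$ is
$\deg_D(x)$ multiplied by the following factor.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & $x=v_0$ & $x=v_1$ & $x=v_2$ & other $x$\\
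\midrule
in $C_T$ & 3 & 2 & 6 & 1\\
in $C$ & vertex degree in $G$ & 2 & face size in $G$ & 1\\
\bottomrule
\end{tabular}
\end{center}
So \emph{an unmarked vertex $y$ of $C$ has the same degree as every vertex of
$C_T$ over $\pi(y)$.}

Vertices of type 1 in $C_T$ have degree 4, which is not a multiple of 3. Thus
$v_0$ and $v_2$ are not of type 1, and all vertices of type 1 in $C$ have
degree 4. It follows that $C$ is the chamber system of a graph $O_P(G)$, with
one edge for each vertex of type 1 together with its two edges of type 2. The
faces of $O_P(G)$ are the open stars of the vertices of type 2. These are
discs, so $O_P(G)$ is connected, and it is a plane graph.

To compare different cut-paths we need one fact about the free group $F$ on
two generators $s_1,s_2$. It is an easy relative of Nielsen's theorem on the
automorphisms of $F$ \cite{Nielsen}.

\begin{lemma}\label{lem:free}
If $x$, $y$ and $xy$ are conjugate in $F$ to $s_1$, $s_2$ and $s_1s_2$
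respectively, then a single conjugation takes $(x,y)$ to $(s_1,s_2)$.
\end{lemma}

\begin{proof}
Conjugate $(x,y)$ to a pair $(s_1,ws_2w^{-1})$ with the word $w$ as short as
possible. Then $w$ does not start with $s_1^{\pm1}$ and does not end with
$s_2^{\pm1}$, so $s_1ws_2w^{-1}$ is cyclically reduced. It is conjugate to
$s_1s_2$, so it has length 2, and $w$ is empty.
\end{proof}

The proof below ends with the standard change of coordinates for voltage
graphs \cite{GT}.

\begin{theorem}\label{thm:path}
For every plane graph $G$ and any two cut-paths $P$ and $Q$ of $D$, the plane
graphs $O_P(G)$ and $O_Q(G)$ are isomorphic.
\end{theorem}

\begin{proof}
Let $S$ be the sphere of $D$ with $v_0,v_1,v_2$ removed, and fix a base point
inside each triangle. For a curve $\gamma$ in $S$ between base points, in
general position, form a word $w_P(\gamma)\in F$ as follows. Write $s_i$
whenever $\gamma$ crosses $P_i$ from right to left, and $s_i^{-1}$ for a
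crossing in the other direction. A homotopy in $S$ only inserts or cancels
pairs of consecutive opposite crossings, so it does not change $w_P(\gamma)$.

Let $F$ act from the right on the double chambers of $C_G$. Here $cs_1$ is the
other double chamber at the edge midpoint of $c$, and $cs_2$ is the next one
anticlockwise around the centre of $c$. The chambers of $C_P(G)$ are the pairs
$(t,c)$ of a triangle of $D$ and a double chamber. If $\delta$ runs from $t$
to $t'$ across a single side, the chamber on the corresponding side of $(t,c)$
is $(t',c\,w_P(\delta))$.

The fundamental group of $S$ at a triangle $t_0$ is generated by anticlockwise
loops $\alpha$ around $v_1$ and $\beta$ around $v_2$, chosen so that
$\alpha\beta$ is freely homotopic to a small clockwise circle around $v_0$.
Reading the words of small circles around the three points shows that
$w_P(\alpha)$, $w_P(\beta)$ and $w_P(\alpha\beta)$ are conjugate to $s_1$,
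$s_2$ and $s_1s_2$. The same holds for $Q$. By Lemma~\ref{lem:free} there is
an $h\in F$ with $w_Q(\lambda)=h^{-1}w_P(\lambda)h$ for
$\lambda\in\{\alpha,\beta\}$, and hence for every loop $\lambda$ at $t_0$.

Consequently, for a curve $\gamma$ from $t_0$ to $t$, the element
\[
g(t)=w_P(\gamma)^{-1}\,h\,w_Q(\gamma)
\]
depends only on $t$. For $\delta$ as above it satisfies
$w_P(\delta)g(t')=g(t)w_Q(\delta)$. So the bijection
$(t,c)\mapsto(t,c\,g(t))$ preserves adjacency across sides of each type. It
also preserves orientation, and so it is an isomorphism from $C_P(G)$ to
$C_Q(G)$.
\end{proof}

We can therefore write $O(G)$ for $O_P(G)$.

\section{Connectivity}\label{sec:conn}

Fix an operation $O$, any cut-path $P$, and a plane graph $G$, and let
$C=C_P(G)$. In the three lemmas of this section $G$ is $k$-connected with
$k\in\{2,3\}$. We first find a wheel in every face of $G$. The rerouting in
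the proof is the simplest case of Perfect's refinement of Menger's theorem
\cite{Perfect}.

\begin{lemma}\label{lem:spokes}
For every face $f$ of $G$ there are paths in $C$, called \emph{spokes}, from
the centre of $f$ to each old vertex of $f$ and to an inner vertex of each
edge of $f$. Any two of them share only the centre, and apart from their last
vertices they lie in the open face $f$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:fan} gives two paths $A$ and $B$ from $v_2$ to the vertex set
of $P_1$. We may assume that $A$ ends in $v_0$. Indeed, if neither path does,
follow $P_2$ from $v_0$ until it first meets $A\cup B$, say in a vertex of
$A$, and replace the rest of $A$ by this piece of $P_2$. Then $B$ ends in
$P_1-v_0$.

Lift $A$ and $B$ to paths in $C$ that start at the centre of $f$. They meet
$\pi^{-1}(P_1)$ only in their last vertices, which are an old vertex of $f$
and an inner vertex of an edge of $f$. Since $f$ is bounded by a cycle, its
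closure is a disc made of copies of the patch in cyclic order. Shifting each
copy to the next is a rotation of this disc that preserves $\pi$. Take as
spokes the images of the two lifts under all powers of this rotation.

A spoke over $A$ and a spoke over $B$ share only the centre, because $A$ and
$B$ share only $v_2$. Two spokes over the same path share only the centre,
because $\pi$ is injective on each of them and a nontrivial rotation fixes no
other point.
\end{proof}

The next lemma is the main step. It is illustrated in Figure~\ref{fig:paths}.

\begin{lemma}\label{lem:side}
Let $Z$ be a cycle in $C$ of length at most $2k-2$. All marked vertices that
are not on $Z$ lie on the same side of $Z$.
\end{lemma}

\begin{proof}
Let $uv$ be an edge of $G$ with $u,v\notin Z$, and let $f$ and $f'$ be its two
faces. We can go from $u$ to $v$ along the edge itself, along two spokes of
$f$, or along two spokes of $f'$. If $k=3$, we can also go along the rest of
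the boundary of $f$, or of $f'$. By Lemmas~\ref{lem:faces}
and~\ref{lem:spokes}, these are $2k-1$ internally disjoint paths in $C$. One
of them misses $Z$, so $u$ and $v$ lie on the same side.

All old vertices have the same type, so no two are adjacent in $C$, and $Z$
contains at most $k-1$ of them. Deleting these leaves $G$ connected. Hence all
old vertices not on $Z$ lie on the same side.

Now let $f$ be a face of $G$ whose centre is not on $Z$. Suppose that $j$ old
vertices of $f$ are on $Z$, and let $W$ be the set of the others. Then
$|W|\ge k-j\ge1$, so we can choose $w\in W$. Take the spokes to $W$, and the
spokes to the two edges of $f$ at $w$, continued along these edges to $w$.
These are at least $k-j+2$ internally disjoint paths from the centre to $W$,
and none of their inner vertices is old. But $Z$ has at most
$2k-2-j<k-j+2$ vertices that are not old. So one of the paths misses $Z$, and
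the centre lies on the same side as the old vertices.
\end{proof}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.8pt},
  spoke/.style={very thick,green!50!black}]
  \draw[very thick] (0,1.2)--(-2.4,0)--(0,-1.2)--(2.4,0)--cycle;
  \draw[very thick] (0,1.2)--(0,-1.2);
  \draw[spoke] (0,1.2)--(-0.85,0)--(0,-1.2)--(0.85,0)--cycle;
  \node[dot,label=above:$u$] at (0,1.2) {};
  \node[dot,label=below:$v$] at (0,-1.2) {};
  \node[dot] at (-2.4,0) {};
  \node[dot] at (2.4,0) {};
  \node[dot,label=left:$f$] at (-0.85,0) {};
  \node[dot,label=right:$f'$] at (0.85,0) {};
  \begin{scope}[xshift=5.8cm]
    \draw[gray] (0,1.2)--(-1.5,-1.2)--(1.5,-1.2)--cycle;
    \draw[gray] (-1.5,-1.2)--(0,-0.4)--(1.5,-1.2) (0,-0.4)--(0,-1.2);
    \draw[very thick] (-0.75,0)--(0,1.2)--(0.75,0);
    \draw[spoke] (-0.75,0)--(0,-0.4)--(0.75,0) (0,-0.4)--(0,1.2);
    \node[dot,label=above:$w$] at (0,1.2) {};
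    \node[dot] at (0,-0.4) {};
    \node[dot,red] at (-1.5,-1.2) {};
    \node[dot,red] at (1.5,-1.2) {};
  \end{scope}
\end{tikzpicture}
\caption{The paths in Lemma~\ref{lem:side} for $k=3$, with the spokes they use
in green. Left: five paths between adjacent old vertices. Right: if the two
red vertices are on $Z$, the remaining vertices of $Z$ cannot block all three
paths from the centre to $w$.}
\label{fig:paths}
\end{figure}

A disc without marked vertices can be unrolled into the tiling by the usual
monodromy argument. The resulting map need not be injective.

\begin{lemma}\label{lem:unroll}
Let $\Delta$ be a closed disc bounded by a cycle of $C$, with no marked vertex
in its interior. There is a map $\psi$ from the vertices, edges and chambers
of $\Delta$ to those of $C_T$ that preserves types and incidence, and that
maps the edges at each interior vertex $x$ bijectively to the edges at
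$\psi(x)$.
\end{lemma}

\begin{proof}
Choose a chamber $c_0$ of $\Delta$ and a chamber $c_0'$ of $C_T$ over the same
triangle of $D$. Given a chamber $c$ of $\Delta$, walk from $c_0$ to $c$
inside $\Delta$, crossing one side at a time. Starting from $c_0'$, cross
sides of the same types in the same order, and let $\psi(c)$ be the chamber
reached. At every step the two walks are over the same triangle of $D$.

Since $\Delta$ is a disc, any two walks from $c_0$ to $c$ differ by inserting
and deleting steps back and forth and full turns around interior vertices. An
interior vertex $x$ is unmarked, so it has the same degree as the vertices of
$C_T$ over $\pi(x)$. A full turn around $x$ is therefore copied to exactly one
full turn in $C_T$. Thus $\psi$ is well defined on chambers and bijective
around each interior vertex. It extends to edges and vertices, because the
chambers of $\Delta$ at a given edge or vertex are joined by steps across
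sides that contain it.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\in\{1,2,3\}$. For every $k$-connected lopsp operation $O$ and every
$k$-connected plane graph $G$, the plane graph $O(G)$ is $k$-connected.
\end{theorem}

\begin{proof}
Write $H=O(G)$, so that $C=C_H$. A marked vertex of $C$ has degree at least
$2k$, by the table in Section~\ref{sec:lopsp} and condition (b) for $G$. So
does an unmarked vertex of type 0 or 2, by condition (b) for $T$. Hence $H$
satisfies (b). We have seen that $H$ is connected, which settles $k=1$.

Let $k\in\{2,3\}$, and suppose that $H-X$ is disconnected for a set $X$ of
fewer than $k$ vertices. Let $K$ be a component of $H-X$, and choose vertices
$p\in K$ and $q\notin K\cup X$ of $H$. The vertex of type 1 of a chamber is
the midpoint of an edge of $H$. Colour the chamber red if this edge has an end
in $K$, and blue otherwise. All chambers at a vertex of $K$ are red, and all
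chambers at a vertex of $H$ outside $K\cup X$ are blue.

An edge of $C$ between a red and a blue chamber therefore has type 1, and its
end of type 0 is in $X$. Every vertex of $C$ is on an even number of such
edges, so they split into edge-disjoint cycles, each of length at most
$2|X|\le2k-2$. A curve in general position from $p$ to $q$ changes colour an
odd number of times, so it crosses one of these cycles, say $Z$, an odd number
of times. Thus both sides of $Z$ contain a vertex of $H$.

By Lemma~\ref{lem:side}, $Z$ bounds a disc $\Delta$ with no marked vertex in
its interior. Take $\psi$ as in Lemma~\ref{lem:unroll}, and let
$U\neq\emptyset$ be the set of vertices of $H$ in the interior of $\Delta$.
As $Z$ meets $H$ only in vertices of $X$, every edge of $H$ at a vertex
$u\in U$ has its midpoint in the interior of $\Delta$ and its other end in
$U\cup(X\cap Z)$. Since $\psi$ is bijective around $u$ and around these
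midpoints, every edge of $T$ at $\psi(u)$ is the image of such an edge.

So $\psi(U)$ is a finite nonempty set of vertices of $T$, and all its
neighbours outside $\psi(U)$ belong to $\psi(X\cap Z)$. There are fewer than
$k$ of these neighbours, and deleting them disconnects the infinite graph $T$.
This contradicts condition (a) for $T$.
\end{proof}

By Steinitz's theorem, the case $k=3$ says that a 3-connected lopsp operation
turns the graph of a convex polyhedron into the graph of a convex polyhedron.

\end{document}
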